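\documentclass[12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Relatively $s$-decomposable Banach lattices]{Relatively $s$-decomposable Banach lattices and two partitions of an interval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Astashkin and Nilsson characterized relatively $s$-decomposable pairs of Banach lattices by upper and lower estimates. Their proof uses optimal sequence spaces and a lattice version of Krivine's theorem. We give a short elementary proof, based on one inequality obtained by comparing two partitions of the unit interval. No assumption on the dimensions or the indices of the lattices is needed.

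Their theorem also asserts the bound $F_s\le D_s^2$, where $D_s$ is the decomposability constant and $F_s$ is the best product of a lower and an upper estimate constant. We prove this bound at the critical value of $s$, and $F_s\le 4D_s^2$ in all cases. A correction is unavoidable: in the Appendix we construct, for each $1<s<\infty$, a pair satisfying their hypotheses with $F_s>D_s^2$.
\end{abstract}

\maketitle

\section{Introduction}

Relative decomposability comes from the interpolation theory of operators. Let $\vec X=(X_0,X_1)$ and $\vec Y=(Y_0,Y_1)$ be Banach couples, and let $K$ denote the Peetre $K$-functional. A basic question is whether an inequality
\begin{equation}\label{K}
K(t,y;\vec Y)\le w(t)K(t,x;\vec X),\quad t>0,\qquad w\in L_s(dt/t),
\end{equation}
forces $y=Tx$ for a linear operator $T$ that is bounded from $X_i$ to $Y_i$, $i=0,1$. For $s=\infty$ a positive answer is known as the relative Calder\'on--Mityagin property.

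Cwikel \cite{Cw} showed that, for couples of function lattices satisfying a mild closedness condition, \eqref{K} does yield such an operator if both pairs $X_i,Y_i$ are \emph{relatively $s$-decomposable}. This property compares disjoint sums in one lattice with disjoint sums in the other (Definition~\ref{def}). By H\"older's inequality, a pair $X,Y$ has it as soon as $X$ satisfies a lower $q$-estimate and $Y$ an upper $p$-estimate, with $1/p=1/q+1/s$.

The converse is harder. Cwikel, Nilsson and Schechtman \cite{CNS} obtained it for $s=\infty$ and lattices of measurable functions. For arbitrary $s$ and abstract Banach lattices it is the main result of Astashkin and Nilsson \cite[Theorem~2.8]{AN}.\footnote{All references to \cite{AN}, including the correction discussed below, concern the arXiv version.} They attach to $X$ and $Y$ optimal sequence spaces $X_L$ and $Y_U$, which they study further in \cite{AN2}, and compute their indices. They then apply Schep's version \cite{Sch} of Krivine's theorem \cite{Kr}, which supplies almost isometric disjoint copies of $l_r^n$ when $r$ is one of the two indices of a lattice. One can shorten this route by applying Schep's theorem to $X$ and $Y$ directly, but Krivine's theorem then still carries the proof.

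Our aim is a proof that needs none of these tools. It rests on the inequality
\begin{equation}\label{key}
\frac1{D_s(X,Y)}\le\frac1{M_{[q]}(X)}+\frac1{M^{[p]}(Y)},\qquad \frac1p=\frac1q+\frac1s,
\end{equation}
between the decomposability constant and the lower and upper estimate constants. By \eqref{key}, for \emph{every} such pair $(p,q)$ at least one of the two estimates holds with constant $2D_s(X,Y)$. The pairs $(p,q)$ form a segment. The lower estimate is trivial at one end and the upper estimate at the other, so by connectedness both hold at some point.

To prove \eqref{key}, we represent a disjoint family in $X$ and a disjoint family in $Y$ by two partitions of $[0,1)$, and group each family into blocks as the other dictates. Comparing disjoint vectors with their blocks is a classical device, found in the characterizations of $L_p$ and $l_p$ by Bohnenblust \cite{Bo} and Zippin \cite{Zi}. Laying two probability vectors along one interval is the familiar monotone coupling. We have not met inequality \eqref{key} elsewhere.

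We recover every assertion of \cite[Theorem~2.8]{AN} except one bound on constants, which is false as stated. We prove that bound with an extra factor $4$ in general, and without this factor at the critical value of $s$ (see Remark~\ref{compare}).

Section~\ref{prelim} contains the definitions and the statement of the theorem, and Section~\ref{proofs} its proof. The Appendix, which the proof does not use, gives the counterexample and shows that the corrected bound has the right order.

\section{Preliminaries and statement of the main result}\label{prelim}

All Banach lattices are real and non-zero; for the terminology see \cite{LT}. A \emph{disjoint family} is a finite sequence of pairwise disjoint elements. We use two basic facts about such families. Deleting terms does not increase the norm of the sum, and linear combinations taken over non-overlapping sets of indices again form a disjoint family. We write $\|\cdot\|_r$ for the norm of $l_r$, $e_i$ for the unit vectors, $s'$ for the exponent conjugate to $s$, and $|I|$ for the length of an interval $I$. All best constants below may equal $\infty$, and $1/\infty=0$.

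\subsection{Relative decomposability}

\begin{definition}\label{def}
Let $1\le s\le\infty$. Denote by $D_s=D_s(X,Y)$ the least constant $D$ such that
\begin{equation}\label{dec}
\Big\|\sum_i y_i\Big\|_Y\le D\,\|(\lambda_i)\|_s\,\Big\|\sum_i x_i\Big\|_X
\end{equation}
for all disjoint families $(x_i)\subset X$, $(y_i)\subset Y$ and all $\lambda_i\ge0$ with $\|y_i\|_Y\le\lambda_i\|x_i\|_X$. We call $X,Y$ \emph{relatively $s$-decomposable} if $D_s<\infty$, and \emph{relatively decomposable} if $D_\infty<\infty$.
\end{definition}

In \cite[Definition~2.1]{AN} the elements are non-zero and $\lambda_i=\|y_i\|_Y/\|x_i\|_X$. The constant is the same, because discarding the indices with $y_i=0$ and decreasing the $\lambda_i$ does not increase the right side of \eqref{dec}. Families of one element show that $D_s\ge1$. We put
\[
s_{\max}=s_{\max}(X,Y):=\sup\{s\in[1,\infty]:\ D_s(X,Y)<\infty\}.
\]

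\subsection{Upper and lower estimates and the Grobler--Dodds indices}

For $1\le p,q\le\infty$, let $M^{[p]}(Y)$ and $M_{[q]}(X)$ be the least constants such that
\begin{equation}\label{est}
\begin{aligned}
\Big\|\sum_i y_i\Big\|_Y&\le M^{[p]}(Y)\,\big\|(\|y_i\|_Y)\big\|_p,\\
\big\|(\|x_i\|_X)\big\|_q&\le M_{[q]}(X)\,\Big\|\sum_i x_i\Big\|_X
\end{aligned}
\end{equation}
for all disjoint families. When the corresponding constant is finite, $Y$ satisfies an \emph{upper $p$-estimate}, or $X$ a \emph{lower $q$-estimate}. Both constants are at least $1$, and $M^{[1]}(Y)=M_{[\infty]}(X)=1$. The \emph{Grobler--Dodds indices} are
\[
\delta(Y):=\sup\{p:\ M^{[p]}(Y)<\infty\},\qquad
\sigma(X):=\inf\{q:\ M_{[q]}(X)<\infty\}.
\]

The next statement is the known easy half of the theory (see \cite[Propositions~2.3 and~2.4]{AN}).

\begin{proposition}\label{easy}
{\rm(a)} If $1/p\le1/q+1/s$, then $D_s(X,Y)\le M_{[q]}(X)M^{[p]}(Y)$. In particular, $D_1(X,Y)=1$.

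{\rm(b)} $D_\infty(X,l_q)=M_{[q]}(X)$ and $D_\infty(l_p,Y)=M^{[p]}(Y)$.
\end{proposition}

\begin{proof}
For (a), join the two inequalities \eqref{est} by H\"older's inequality
\[
\big\|(\lambda_i\|x_i\|_X)\big\|_p\le\|(\lambda_i)\|_s\,\big\|(\|x_i\|_X)\big\|_q .
\]
Since $M^{[r]}(l_r)=M_{[r]}(l_r)=1$, part (a) gives ``$\le$'' in (b). For ``$\ge$'', apply \eqref{dec} with $\lambda_i=1$ and with $y_i=\|x_i\|_Xe_i$ or $x_i=\|y_i\|_Ye_i$, respectively.
\end{proof}

\subsection{The main result and a consequence}

Set
\[
\Gamma_s:=\{(p,q):\ 1\le p\le q\le\infty,\ 1/p=1/q+1/s\},
\]
\[
F_s=F_s(X,Y):=\inf\{M_{[q]}(X)M^{[p]}(Y):\ (p,q)\in\Gamma_s\}.
\]
The parameter $1/q$ identifies $\Gamma_s$ with the segment $[0,1/s']$, whose topology we use. The endpoints of $\Gamma_s$ are $(s,\infty)$ and $(1,s')$.

\begin{theorem}\label{main}
For Banach lattices $X,Y$ and $1\le s\le\infty$, the following are equivalent:

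{\rm(i)} $X,Y$ are relatively $s$-decomposable;

{\rm(ii)} for some $(p,q)\in\Gamma_s$, $X$ satisfies a lower $q$-estimate and $Y$ satisfies an upper $p$-estimate;

{\rm(iii)} for some $(p,q)\in\Gamma_s$, both pairs $X,l_q$ and $l_p,Y$ are relatively decomposable.

\noindent The exponents in {\rm(ii)} can be chosen so that both estimate constants are at most $2D_s$, and
\begin{equation}\label{const}
D_s\le F_s\le4D_s^2 .
\end{equation}
Furthermore,
\begin{equation}\label{smax}
\frac1{s_{\max}}=\max\Big\{0,\ \frac1{\delta(Y)}-\frac1{\sigma(X)}\Big\},
\end{equation}
so that $s_{\max}=\infty$ exactly when $\sigma(X)\le\delta(Y)$. Finally, if $\delta(Y)\le\sigma(X)$ and $s=s_{\max}$, then
\begin{equation}\label{crit}
M_{[\sigma(X)]}(X)\le D_s,\qquad M^{[\delta(Y)]}(Y)\le D_s,\qquad F_s\le D_s^2 .
\end{equation}
\end{theorem}

The case $s=\infty$ gives the characterization of \cite{CNS}, in the form of \cite[Corollary~4.6]{AN}, with explicit constants.

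\begin{corollary}
If $X,Y$ are relatively decomposable, then there is $p\in[1,\infty]$ such that $M_{[p]}(X)\le2D_\infty(X,Y)$ and $M^{[p]}(Y)\le2D_\infty(X,Y)$.
\end{corollary}

\begin{remark}\label{compare}
In \cite[Theorem~2.8]{AN} the lattices are infinite dimensional, and the equivalence is stated for $\delta(Y)\le\sigma(X)$. Under these hypotheses, $F_s\le D_s^2$ is asserted there for all $s$. This is true for $s=1$, since $F_1=1$. By Theorem~\ref{main} it is also true for $s\ge s_{\max}$, and hence for $s=\infty$. For each $1<s<\infty$, however, Example~\ref{counter} gives a pair for which it fails.

The slip occurs in the case $s<s_{\max}$. The argument in \cite{AN} bounds $M^{[p_1]}(Y)$ and $M_{[q_1]}(X)$ by $D_s$, where $1/p_1=1/\sigma(X)+1/s$ and $1/q_1=1/\delta(Y)-1/s$. It then takes $(p,q)\in\Gamma_s$ with $p<\delta(Y)$ and $q>\sigma(X)$, and uses $p<p_1$ and $q>q_1$. In fact $p>p_1$ and $q<q_1$.
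\end{remark}

\section{Proof of Theorem \ref{main}}\label{proofs}

Only one auxiliary statement is needed.

\begin{proposition}\label{harmonic}
Inequality \eqref{key} holds for all Banach lattices $X,Y$, all $1\le s\le\infty$ and all $(p,q)\in\Gamma_s$.
\end{proposition}

\begin{proof}
We may suppose that $D:=D_s(X,Y)$ is finite. We may also suppose that $q$, and hence $p$, is finite, since $M_{[\infty]}(X)=1\le D$. Fix $n\in\mathbb N$. Let $U$ and $L$ be the best constants in the upper and the lower estimate \eqref{est} for families of at most $n$ elements. Then $1\le U,L\le n$.

Take disjoint families $(y_i)\subset Y$ and $(x_j)\subset X$, each consisting of at most $n$ non-zero elements, such that
\begin{equation}\label{norm}
\sum_i\|y_i\|_Y^p=1,\qquad\sum_j\|x_j\|_X^q=1 .
\end{equation}
Write $y=\sum_iy_i$ and $x=\sum_jx_j$. Partition $[0,1)$ in two ways into intervals of the form $[a,b)$, denoted by $I_i$ and $J_j$, with
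\[
|I_i|=\|y_i\|_Y^p,\qquad |J_j|=\|x_j\|_X^q .
\]
Sort the intervals of each partition by the position of their left endpoints in the other:
\[
P_j:=\{i:\ \min I_i\in J_j\},\qquad Q_i:=\{j:\ \min J_j\in I_i\}.
\]
Each $i$ lies in exactly one $P_j$, and each $j$ in exactly one $Q_i$. For $i\in P_j$ put $t_i:=|I_i\cap J_j|/|I_i|\in[0,1]$. Then
\begin{equation}\label{cover}
\sum_{i\in P_j}t_i|I_i|\le|J_j|,\qquad (1-t_i)|I_i|\le\sum_{k\in Q_i}|J_k| .
\end{equation}
The first inequality holds because the $I_i$ do not overlap. For the second, let $i\in P_j$. An interval $J_k$ with $k\ne j$ does not contain $\min I_i$, so if it meets $I_i$, it must begin in $I_i$. Thus the intervals $J_k$, $k\in Q_i$, cover $I_i\setminus J_j$.

Now form the blocks
\[
v_j:=\sum_{i\in P_j}t_iy_i,\qquad u_i:=\sum_{k\in Q_i}x_k ,
\]
where empty sums are zero. Both $(v_j)$ and $(u_i)$ are disjoint families, and $\sum_iu_i=x$. From \eqref{cover} and the inequalities $t_i^p\le t_i$ and $1-t_i\le(1-t_i)^{1/q}$ we get
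\begin{align*}
\|v_j\|_Y&\le U\Big(\sum_{i\in P_j}t_i|I_i|\Big)^{1/p}\le U|J_j|^{1/p}=U|J_j|^{1/s}\|x_j\|_X,\\
\|(1-t_i)y_i\|_Y&\le|I_i|^{1/s}\big((1-t_i)|I_i|\big)^{1/q}\\
&\le|I_i|^{1/s}\Big(\sum_{k\in Q_i}\|x_k\|_X^q\Big)^{1/q}\le L|I_i|^{1/s}\|u_i\|_X .
\end{align*}
The sequences $(|J_j|^{1/s})$ and $(|I_i|^{1/s})$ have norm one in $l_s$, also when $s=\infty$. Apply \eqref{dec} once to $(x_j)$ and $(v_j)$, and once to $(u_i)$ and $((1-t_i)y_i)$:
\[
\|y\|_Y\le\Big\|\sum_jv_j\Big\|_Y+\Big\|\sum_i(1-t_i)y_i\Big\|_Y\le D(U+L)\|x\|_X .
\]
The two families were chosen independently. Subject to \eqref{norm}, the supremum of $\|y\|_Y$ is $U$ and the infimum of $\|x\|_X$ is $1/L$. Hence $UL\le D(U+L)$, that is,
\[
\frac1D\le\frac1L+\frac1U .
\]
As $n\to\infty$, $L$ increases to $M_{[q]}(X)$ and $U$ to $M^{[p]}(Y)$, which gives \eqref{key}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
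Proposition~\ref{easy} gives (ii)$\iff$(iii), (ii)$\implies$(i) and $D_s\le F_s$. For $1\le C<\infty$ let
\begin{align*}
A_C&:=\{(p,q)\in\Gamma_s:\ M_{[q]}(X)\le C\},\\
B_C&:=\{(p,q)\in\Gamma_s:\ M^{[p]}(Y)\le C\}.
\end{align*}
These sets are closed, because the $l_r$-norm of a fixed finite sequence is continuous in $1/r\in[0,1]$. Also, $(s,\infty)\in A_C$ and $(1,s')\in B_C$.

\smallskip
(i)$\implies$(ii). Let $D:=D_s<\infty$. By \eqref{key}, the non-empty closed sets $A_{2D}$ and $B_{2D}$ cover $\Gamma_s$. Since $\Gamma_s$ is connected, they have a common point. This proves (ii) with both constants at most $2D$, and therefore \eqref{const}.

\smallskip
Next, put $\gamma:=1/\delta(Y)-1/\sigma(X)\le1$. If $D_s<\infty$, the exponents in (ii) satisfy $p\le\delta(Y)$ and $q\ge\sigma(X)$, so $1/s\ge\gamma$. Conversely, let $1/s>\gamma$. By the definition of the indices, there are $p,q$ with $1/p-1/q<1/s$ for which $M^{[p]}(Y)$ and $M_{[q]}(X)$ are finite. Then $D_s<\infty$ by Proposition~\ref{easy}(a). Together with $D_1=1$, this proves \eqref{smax}.

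\smallskip
Finally, let $\delta(Y)\le\sigma(X)$ and $s=s_{\max}$. We may assume that $D:=D_s<\infty$. By \eqref{smax}, the point $z:=(\delta(Y),\sigma(X))$ lies in $\Gamma_s$. Points of $\Gamma_s$ with $p>\delta(Y)$ have $M^{[p]}(Y)=\infty$, so they belong to $A_D$ by \eqref{key}. Either $z$ is a limit of such points or $z=(s,\infty)$; in both cases $z\in A_D$. Likewise, points with $q<\sigma(X)$ belong to $B_D$, and either $z$ is a limit of such points or $z=(1,s')$. Thus $z\in A_D\cap B_D$, which gives \eqref{crit}.
\end{proof}

\appendix

\section{Two examples concerning the constants}

The first example shows that the factor $4$ in \eqref{const} cannot be replaced by $1$, even under the hypotheses of \cite[Theorem~2.8]{AN}. We write $y(k)$ for the $k$th coordinate of a sequence $y$.

\begin{example}\label{counter}
Let $1<s<\infty$. Fix $r$ and $c$ with $\max(s,s')<r<\infty$ and $1<c<2^{1/r}$. Put $\mu:=c\,2^{-1/r}$ and $\kappa:=c\,2^{-1/s'}$, so that $\kappa<\mu<1$. Let $X$ be $l_r$ and let $Y$ be $l_s$, with the equivalent lattice norms
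\begin{align*}
\|x\|_X&:=\max\{\|x\|_\infty,\ \mu\|x\|_r\},\\
\|y\|_Y&:=\max\{\|y\|_s,\ \kappa(|y(1)|+|y(2)|)\}.
\end{align*}
Then $\delta(Y)=s<r=\sigma(X)$. We claim that $D_s(X,Y)=1<F_s(X,Y)$.

Let $(x_i)$, $(y_i)$ and $(\lambda_i)$ be as in Definition~\ref{def}, with $\|(\lambda_i)\|_s=1$, and write $x=\sum_ix_i$, $y=\sum_iy_i$. First,
\[
\|y\|_s=\Big(\sum_i\|y_i\|_s^s\Big)^{1/s}\le\max_i\|x_i\|_X\le\|x\|_X .
\]
If the support of at most one $y_i$ meets $\{1,2\}$, then
\[
\kappa(|y(1)|+|y(2)|)\le\max_i\|y_i\|_Y\le\|x\|_X .
\]
Otherwise $y(1)=y_i(1)$ and $y(2)=y_j(2)$ for some $i\ne j$. Since $\|\cdot\|_X\le\|\cdot\|_r$, H\"older's inequality gives
\begin{align*}
\kappa(|y(1)|+|y(2)|)&\le\kappa\big(\lambda_i\|x_i\|_r+\lambda_j\|x_j\|_r\big)\\
&\le\kappa\,2^{1/s'-1/r}\big(\|x_i\|_r^r+\|x_j\|_r^r\big)^{1/r}\le\mu\|x\|_r\le\|x\|_X .
\end{align*}
Hence $\|y\|_Y\le\|x\|_X$, and $D_s=1$.

The unit vectors have norm one in both lattices. As $\mu<1$, there is $\varepsilon>0$ with $\|e_1+\varepsilon e_2\|_X=1$. Also $\|e_1+e_2\|_Y\ge2\kappa=c\,2^{1/s}$. Therefore, for every $(p,q)\in\Gamma_s$,
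\[
M_{[q]}(X)M^{[p]}(Y)\ge\|(1,\varepsilon)\|_q\cdot\max\{1,\ c\,2^{-1/q}\}.
\]
Both factors on the right are at least $1$. The first exceeds $1$ when $q<\infty$, and the second when $q=\infty$. Their product is continuous on the compact set $\Gamma_s$, so $F_s>1=D_s^2$.
\end{example}

The second example shows that the exponent $2$ in \eqref{const} and \eqref{crit} cannot be lowered.

\begin{example}
Given $n\in\mathbb N$, choose $r>2$ with $n^{1-1/r}\le2\sqrt n$. Let $X$ and $Y$ be $l_2$ with the equivalent lattice norms
\begin{align*}
\|x\|_X&:=\max\{\|x\|_r,\ n^{-1/2}\|x\|_2\},\\
\|y\|_Y&:=\max\{\|y\|_2,\ |y(1)|+\dots+|y(n)|\}.
\end{align*}
Then $\delta(Y)=\sigma(X)=2$, so $s_{\max}=\infty$ and $F_\infty=M_{[2]}(X)M^{[2]}(Y)$. Test \eqref{est} on $e_1,\dots,e_N$, with $N=n$ in $Y$ and $N$ large in $X$. This shows that both factors are at least $\sqrt n$, so $F_\infty\ge n$.

Now let $(x_i)$ and $(y_i)$ be disjoint families with sums $x$ and $y$, such that $\|y_i\|_Y\le\|x_i\|_X$. Since $\|\cdot\|_X\le\|\cdot\|_2$, we have $\|y\|_2\le\|x\|_2\le\sqrt n\,\|x\|_X$. The set $S$ of those $i$ for which the support of $y_i$ meets $\{1,\dots,n\}$ has at most $n$ elements, whence
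\begin{align*}
\sum_{k=1}^n|y(k)|&\le\sum_{i\in S}\big(\|x_i\|_r+n^{-1/2}\|x_i\|_2\big)\\
&\le n^{1-1/r}\|x\|_r+\|x\|_2\le3\sqrt n\,\|x\|_X .
\end{align*}
Thus $D_\infty\le3\sqrt n$, while $F_\infty\ge n$.
\end{example}

We do not know whether $4$ is the best numerical factor in \eqref{const}.

\end{document}
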